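\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\db}{\bar\partial}
\newcommand{\fe}{\mathfrak{E}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Picard group of a mapping space into a rational manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a compact smooth manifold of any dimension and $M$ a
rational projective manifold. The $C^k$ or Sobolev $W^{k,p}$ maps
$V\to M$ form a complex manifold. We prove that the Dolbeault
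isomorphism $H^{0,1}(X)\simeq H^1(X,\co)$ holds on each of its
components $X$, and that $\pic(X)$ is an infinite dimensional complex
Lie group with identity component $H^{0,1}(X)/H^1(X,\bz)$. This
extends a theorem of N.~Zhang on loops in the Riemann sphere. A
component need not contain any rational curve, and we use instead the
complement of a Stein compact set in a ruled surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a compact smooth manifold, possibly with boundary, and $M$
a complex projective manifold, both connected and of positive
dimension. We work in one of the following regularity classes: $C^k$
with $1\le k\le\infty$; $W^{k,p}$ with $1\le p<\infty$ and
$kp>\dim V$; or $W^{1,1}$ when $V=S^1$. The maps $V\to M$ of the
chosen class form a complex Banach or Fr\'echet manifold $\map(V,M)$,
see \cite{l2,ls}. Our subject is the group $\pic(X)$ of holomorphic
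line bundles on an arbitrary connected component $X$ of $\map(V,M)$,
and its subgroup $\pic^0(X)$ of topologically trivial bundles.

For the loop space $L\bp_1=\map(S^1,\bp_1)$, Lempert and Zhang
\cite{lz} computed the Dolbeault group $H^{0,1}$. Zhang
\cite[Theorem 1.1]{z} then proved that $\pic^0(L\bp_1)$ is the
quotient of this group by $H^1(L\bp_1,\bz)$, and deduced the Dolbeault
isomorphism in degree one. Patyi and Simon \cite{ps} added a real
analytic version for $W^{k,2}$ loops. For sources of higher dimension,
Lempert and Szab\'o \cite[Theorem 1.5]{ls} settled degree zero:
holomorphic functions on $C^k(V,M)$ are locally constant if $M$ is
rationally connected. They also found an obstacle to going further.
The arguments of \cite{lz,z} solve the $\db$-equation along rational
curves, but when $V$ is a closed surface, the only component of
$C^k(V,\bp_1)$ that contains a rational curve is that of the constant
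maps \cite[Theorem 1.4]{ls}. We show that Zhang's theorem nevertheless
holds for every source, for every component, and for every rational
target.

Recall that $M$ is \emph{retract rational} if the identity map of some
nonempty Zariski open subset of $M$ factors, by morphisms, through a
Zariski open subset of a projective space. Rational and stably
rational manifolds have this property. Examples are flag manifolds,
projective toric manifolds and all rationally connected surfaces. We
prove two theorems.

\begin{thm}\label{main0}
Let $M$ be retract rational, or a smooth cubic hypersurface of
dimension at least two, and let $X$ be any component of $\map(V,M)$.
Then every smooth $\db$-closed $(0,1)$-form on $X$ is locally exact,
and the resulting map $H^{0,1}(X)\to H^1(X,\co)$ is an isomorphism.
Its composition $\fe$ with $\exp(2\pi i\,\cdot)$ fits into an exact
sequence
\begin{equation}\label{seq}
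0\to H^1(X,\bz)\to H^{0,1}(X)\stackrel{\fe}{\to}\pic^0(X)\to0.
\end{equation}
\end{thm}

The case $V=S^1$, $M=\bp_1$ is \cite[Theorem 1.1]{z}, in all the
regularity classes considered there. The maps in (\ref{seq}) commute
with pull-backs, and so with the holomorphic automorphisms of $X$.

The Banach classes are the essential ones. As is noted in \cite{z},
for $C^\infty$ loops one can appeal to a local Dolbeault lemma and to
smooth partitions of unity. In a Banach space, however, a smooth closed
$(0,1)$-form need not be locally exact \cite{p2}, and smooth
partitions of unity need not exist.

We give $H^{0,1}(X)$ the quotient of the compact--$C^\infty$ topology
on closed forms, as in \cite[Section 0]{lz}.

\begin{thm}\label{main}
For $X$ as in Theorem \ref{main0}, the locally convex space
$H^{0,1}(X)$ is Hausdorff and infinite dimensional, and $H^1(X,\bz)$
is a discrete subgroup of finite rank in it. Hence $\pic(X)$ is a
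complex Lie group with Lie algebra $H^{0,1}(X)$ and identity component
$\pic^0(X)$.
\end{thm}

The idea of the proof is as follows. What makes rational curves useful
in \cite{l1,lz,z} is the Cauchy integral, which recovers the difference
of two values of a function $u$ from $\db u$. A formula of this kind,
with a compactly supported kernel, also holds in the complement of a
Stein compact set $K$ in a compact surface $Z$. A rational map
$Z\dashrightarrow M$ has only finitely many points of indeterminacy.
We construct such maps, smoothly parametrized by the points of $M$,
and steer all their points of indeterminacy into a small neighborhood
of $K$. The complement of this neighborhood then maps holomorphically
into every component of every $\map(V,M)$. Maps from the complement of
a real curve in $\bc^2$ to $L\bp_1$ were used for another purpose by
Anakkar and Ivashkovich \cite{ai}.

The hypothesis on $M$ enters Theorem \ref{main0} only through the
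existence of a certain family of rational curves. We do not know
whether the theorem holds for all rationally connected $M$. Nor do we
give an explicit description of $H^{0,1}(X)$ like that of \cite{lz}.

Section \ref{pre} collects facts on mapping spaces and on Stein
neighborhoods. The families of rational curves are constructed in
Section \ref{curves}, and in Section \ref{surface} they are turned
into maps from a fixed open surface. Theorem \ref{main0} is proved in
Section \ref{map} and Theorem \ref{main} in Section \ref{lie}.

\section{Preliminaries}\label{pre}

We use the following standard properties of $\map(V,M)$, see
\cite{p,l2,ls}. It is separable and metrizable, the $C^\infty$ maps are
dense in it, and its inclusion in the space of continuous maps is a
homotopy equivalence. Its tangent vectors at $x$ are the sections of
$x^*TM$ of the given class. The evaluation $E_v:x\mapsto x(v)$ is
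holomorphic for each $v\in V$. Composition with a smooth map
$\phi(v,\cdot)$, defined on an open subset of $V\times M'$ and with
values in $M$, is a smooth map from an open subset of $\map(V,M')$ to
$\map(V,M)$. It is holomorphic if $M'$ is a complex manifold and each
$\phi(v,\cdot)$ is holomorphic. For differential forms in infinite
dimensions we refer to \cite{l1}.

We represent elements of $H^1(X,\co)$ by holomorphic principal bundles
$\ca\to X$ with structure group $(\bc,+)$. For a smooth local section
$a$ of $\ca$, the form $\db a$ is defined as $\db(a-a')$, where $a'$
is any local holomorphic section.

Two transverse totally real planes in $\bc^2$ become $\br^2$ and
$(A+iI)\br^2$ after a complex linear change of coordinates, with $A$ a
real matrix. Call the pair \emph{good} if $A$ has no purely imaginary
eigenvalue of modulus greater than $1$. By a theorem of Weinstock
\cite{w}, every compact subset of the union of a good pair is
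polynomially convex. Pairs close to $(\br^2,i\br^2)$ are good. So are
pairs with $\operatorname{tr}A\ne0$, whence good pairs are dense.

The next proposition is of a well known kind, compare
\cite{hw,f,sl}. We prove the version that we need.

\begin{prop}\label{stein}
Let $K$ be a compact subset of a complex surface and $F\subset K$ a
finite set. Suppose that $K\setminus F$ is a smooth totally real
submanifold, and that near each point of $F$, in suitable holomorphic
coordinates, $K$ is the union of a good pair of planes. Then $K$ has a
basis of Stein neighborhoods.
\end{prop}

\begin{proof}
Let $B$ be a union of disjoint small coordinate balls centered at the
points of $F$, with coordinates $z$. A polynomially convex compact set
is the zero set of a smooth nonnegative plurisubharmonic function
\cite[Theorem 1.3.8]{st}. So there is such a function $\rho_0$ on $B$
with zero set $K\cap B$. The squared distance $\delta$ to $K$, in a
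Hermitian metric, is smooth and strictly plurisubharmonic near
$K\setminus F$.

Take $\chi_1,\chi_2\in C_c^\infty(B)$ with values in $[0,1]$, such that
$\chi_1=1$ on an open set $B'\supset F$ and $\chi_2=1$ near
$\supp\chi_1$. Fix $\ve>0$ so small that $\delta-\ve\chi_1$,
$\delta+\ve\chi_2\rho_0$ and $\delta+\ve\chi_2|z|^2$ are strictly
plurisubharmonic near $K\setminus B'$, and put
\[
\rho=\max(\delta-\ve\chi_1,0)+\ve\chi_2\rho_0,\qquad
\rho'=(1-\chi_1)\delta+\ve\chi_2|z|^2 .
\]
The zero set of $\rho$ is $K$. Near $K\cap B'$ we have
$\rho=\ve\rho_0$. Near the other points of $K\cap\supp\chi_1$ both
terms of $\rho$ are plurisubharmonic, and near the rest of $K$ we have
$\rho=\delta+\ve\chi_2\rho_0$. Thus $\rho$ is plurisubharmonic near
$K$. At a point of $K\setminus F$, the Levi form of $(1-\chi_1)\delta$
is $1-\chi_1$ times that of $\delta$. It follows that $\rho'$ is
strictly plurisubharmonic near $K$.

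Let $W_0$ be a small relatively compact neighborhood of $K$ and
$0<\eta<\min_{\partial W_0}\rho$. Then $\rho'+1/(\eta-\rho)$ is a
continuous strictly plurisubharmonic exhaustion function of
$W_0\cap\{\rho<\eta\}$. A manifold with such a function is Stein
\cite{na}.
\end{proof}

\begin{prop}\label{current}
Let $Z$ be a compact connected complex surface, $K\subset Z$ a compact
set with a basis of Stein neighborhoods, and $o,z\in Z\setminus K$.
There is a $(2,1)$-current $T$ with compact support in $Z\setminus K$
such that
\[
\langle T,\db u\rangle=u(z)-u(o),\qquad u\in C^\infty(Z\setminus K).
\]
\end{prop}

\begin{proof}
The $(2,2)$-current $u\mapsto u(z)-u(o)$ annihilates
$H^0(Z,\co)=\bc$. By Serre duality there is a $(2,1)$-current $T_0$ on
$Z$ with $\langle T_0,\db u\rangle=u(z)-u(o)$ for $u\in C^\infty(Z)$.
On a Stein neighborhood $W$ of $K$ that omits $o$ and $z$ it is
$\db$-closed, so $T_0=\db S$ there for some current $S$. Set
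$T=T_0-\db(\chi S)$, where $\chi\in C_c^\infty(W)$ equals $1$ near
$K$.
\end{proof}

\section{Families of rational curves}\label{curves}

In this section we find rational curves of one fixed degree through
all points of $M$, depending rationally on the point and on some free
parameters. Embed $M$ in $\bp_n$ and let $\hat M\subset\bc^{n+1}$ be
the cone over it, vertex included.

A \emph{sweeping family} on $M$ consists of a Zariski open set
$\Omega\subset M\times\bc^r$ and a morphism
$\gamma:\Omega\times\bp_1\to M$ such that $\gamma(m,\xi,0)=m$, and
such that for \emph{every} $m\in M$ the vectors
$\partial_\lambda\gamma(m,\xi,\lambda)|_{\lambda=0}$, with
$(m,\xi)\in\Omega$, span $T_mM$.

\begin{prop}\label{retract}
A retract rational projective manifold has a sweeping family.
\end{prop}

\begin{proof}
By hypothesis there are homogeneous polynomial maps
$\chi:\bc^{n+1}\to\bc^q$ and $\psi:\bc^q\to\hat M$, the components of
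$\psi$ having no common factor, such that
\[
\psi(\chi(w))=\delta(w)w,\qquad w\in\hat M\setminus\{0\}.
\]
Here $\delta\not\equiv0$ is a homogeneous regular function on
$\hat M\setminus\{0\}$. Let $\Delta$ be its divisor on $M$, and $\nu$
the degree of $\Delta$.

The parameter $\xi$ consists of linear forms
$\ell_0,\ell'_1,\dots,\ell'_{\dim M}$ on $\bc^{n+1}$ and a vector
$\eta\in\bc^q$. We require $\ell_0(m)\ne0$ and put
$\ell_i=\ell_i'-(\ell_i'/\ell_0)(m)\,\ell_0$ for $i\ge1$. These are
arbitrary linear forms vanishing at $m$. Let
$\Gamma=M\cap\{\ell_2=\dots=\ell_{\dim M}=0\}$. We require further:
\begin{enumerate}
\item[(i)] The intersection defining $\Gamma$ is transverse, and
$\Gamma$ meets $\Delta$ in a finite set. Thus $D=\Delta|_\Gamma$ is a
divisor of degree $\nu$ on a smooth curve.
\item[(ii)] The form $\ell_0$ has no zero on $S=\{m\}\cup\supp D$, and
the function $\lambda=\ell_1/\ell_0$ on $\Gamma$ is injective on $S$
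and has no critical point in $S$.
\end{enumerate}
For each fixed $m$, condition (i) holds for general forms by Bertini's
theorem. Condition (ii) then holds for general $\ell_1$ and $\ell_0$.

Near $\lambda(S)\subset\bc$ the function $\lambda$ has an inverse,
which we write as $w(\lambda)\in\hat M$ with $\ell_0(w(\lambda))=1$.
Let $R$ be the monic polynomial with divisor $\lambda(D)$. Then
$\delta(w(\lambda))=u(\lambda)R(\lambda)$, where $u$ has no zero on
$\lambda(S)$. Let $\zeta_0$ be the $\bc^q$-valued polynomial of degree
at most $2\nu+1$ that is congruent to $\chi(w(\lambda))$ modulo
$\lambda^2R^2$ near $\lambda(S)$. There we have
\[
\psi(\zeta_0+\lambda^2R^2\eta)\equiv uRw \pmod{\lambda^2R^2}.
\]
Hence $P=\psi(\zeta_0+\lambda^2R^2\eta)/R$ is a polynomial with values
in $\hat M$, and $P\equiv uw$ modulo $\lambda^2R$. In particular $P$
has no zero on $\lambda(S)$, we have $[P(0)]=m$, and the derivative of
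$[P]$ at $0$ spans $T_m\Gamma$. The last requirement is:
\begin{enumerate}
\item[(iii)] $P$ has no zero in $\bc$, and $\psi(\eta)\ne0$.
\end{enumerate}
This holds for general $\eta$. Indeed, $\psi^{-1}(0)$ has codimension
at least two, so for each $\lambda\notin\lambda(S)$ the same is true
of the set of $\eta$ with $P(\lambda)=0$. Since $\psi(\eta)$ is the top
coefficient of $P$, the curve $\gamma(m,\xi,\cdot)=[P]$ then has degree
$(2\nu+2)\deg\psi-\nu$.

It remains to check the dependence on $(m,\xi)$. Condition (i) is
Zariski open. Where it holds, the subschemes $D$ and $2m+2D$ of
$\Gamma$ form finite flat families, so their rings of functions form
algebraic vector bundles. Condition (ii) says that $\ell_0$ is
invertible on $2m+2D$ and that $1,\lambda,\dots,\lambda^{2\nu+1}$ is a
basis of the functions on $2m+2D$. This is again Zariski open. The
coefficients of $\zeta_0$ are the coordinates of $\chi(w)$ in this
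basis, and $R$ is the characteristic polynomial of multiplication by
$\lambda$ on $\co_D$. So the coefficients of $P$ are regular functions
of $(m,\xi)$, and (iii) defines a Zariski open set $\Omega$ on which
$\gamma$ is a morphism. For each $m$, the lines $T_m\Gamma$ that occur
are general, hence span $T_mM$.
\end{proof}

Removing a denominator by a congruence, as we did here, is also a step
in Banecki's proof that nonsingular retract rational varieties are
uniformly retract rational \cite{b}. For cubics we use the classical
involutions given by the third point of intersection with a line.
Kaliman and Zaidenberg \cite{kz} used them to construct sprays.

\begin{prop}\label{cubic}
A smooth cubic hypersurface $M$ of dimension at least two has a
sweeping family.
\end{prop}

\begin{proof}
Cubic surfaces are rational, so let $\dim M\ge3$. Let $F$ be the
symmetric trilinear form that defines $M$. For $x\in M$ put
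\[
B_x=\{y\in M:F(x,x,y)=F(x,y,y)=0\}.
\]
For $y\notin B_x$, the third point of $M$ on the line through $x$ and
$y$ is $x\circ y=[F(x,y,y)x-F(x,x,y)y]$. For every $x$, the map
$y\mapsto x\circ y$ is a birational involution of $M$.

For general $x$, the set $B_x$ has codimension at least two in $M$.
Indeed, by the Lefschetz theorem the tangent hyperplane section at $x$
is a reduced irreducible cubic. If the quadric $F(x,y,y)=0$ contained
it, the quadric would contain the tangent hyperplane. The second
fundamental form of $M$ would then vanish at the general point $x$,
which is impossible.

As $M$ is unirational \cite{k}, there is a dominant rational map
$\psi:\bp_q\dashrightarrow M$. Only finitely many prime divisors are
mapped by $\psi$ into sets of codimension at least two. For general
$x$ none of them is mapped into $B_x$, because $y\in B_x$ is equivalent
to $x\in B_y$. Thus $\psi^{-1}(B_x)$ has codimension at least two as
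well.

For $\xi=(\xi_0,\xi_1)\in(\bc^{q+1})^2$ put
\[
y(\lambda)=\psi[\xi_0+\lambda\xi_1],\qquad x=m\circ y(0),\qquad
\gamma(m,\xi,\lambda)=x\circ y(\lambda).
\]
Let $\Omega$ be the Zariski open set where these are defined for all
$\lambda\in\bp_1$. Fix $m$. For general $\xi_0$, the point $x$ is
general, the points $m,y(0),x$ are distinct, and $\psi$ is a
submersion at $[\xi_0]$. The involution $y\mapsto x\circ y$ is then
regular at $y(0)$ and at $m$ and exchanges them, so it is a local
isomorphism at $y(0)$. A general line through $[\xi_0]$ avoids
$\psi^{-1}(B_x)$ and the indeterminacy set of $\psi$. Therefore
$(m,\xi)\in\Omega$ for general $\xi_1$, we have $\gamma(m,\xi,0)=m$,
and the derivatives at $0$ span $T_mM$.
\end{proof}

We now clear the denominators of a sweeping family. Below, $\cu$
denotes an open neighborhood of the diagonal in $M\times M$, to be
shrunk when necessary. We write $(m,m')$ for its points and
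$w\in\hat M\setminus\{0\}$ for a lift of $m'$.

\begin{prop}\label{form}
Suppose $M$ has a sweeping family. Then there are polynomials
$h(m,m',c)\in\bc$ and $Q_j(m,w,c)\in\bc^{n+1}$, $1\le j\le d$, of
bounded degree in one variable $c$, with the following properties.
\begin{enumerate}
\item[(a)] Their coefficients are defined and smooth for
$(m,m')\in\cu$, and holomorphic in $m'$, resp.\ $w$. Each $Q_j$ is
homogeneous of degree one in $w$, and $h(m,m,\cdot)\not\equiv0$ for
all $m$.
\item[(b)] The binary form
\[
Q(m,w,c;s,t)=s^dw+\sum_{j=1}^ds^{d-j}t^jQ_j(m,w,c)
\]
takes values in $\hat M$. It is nonzero if $h(m,m',c)\ne0$ and
$(s,t)\ne(0,0)$.
\item[(c)] There are $c_1,\dots,c_l\in\bc$ such that, for every
$m=[w]$, the derivatives at $t=0$ of the curves $[Q(m,w,c_i;1,t)]$
span $T_mM$.
\end{enumerate}
\end{prop}

\begin{proof}
By compactness, finitely many values of $\xi$ suffice for the spanning
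condition at all points of $M$. Restricting the family to a polynomial
curve through these values, we may assume $r=1$, and we write $c$ for
$\xi$. On $\Omega\times\bp_1$ we have
$\gamma^*\co(1)\simeq\co_M(1)\boxtimes\co(d)$ for some $d$, the first
factor being found by setting $\lambda=0$. Hence
\[
\gamma([w],c,\lambda)=\Big[w+\sum_{j=1}^d\lambda^jP_j(w,c)\Big],
\]
where the $P_j$ are regular over $\Omega$ and homogeneous of degree
one in $w$, and the corresponding binary form has no zero on $\bp_1$.

Every point of $M$ has an affine neighborhood $U_\alpha$ with a regular
lift $w$ to $\hat M\setminus\{0\}$, and a regular function $h_\alpha$
on $U_\alpha\times\bc$ that vanishes off $\Omega$ but on no whole fiber
$\{m\}\times\bc$. After replacing $h_\alpha$ by a power, all
$h_\alpha P_j$ are regular on $U_\alpha\times\bc$. Take a finite smooth
partition of unity $(\rho_\alpha)$ subordinate to the $U_\alpha$, and
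set
\[
h(m,m',c)=\sum_\alpha\rho_\alpha(m)\,c^{n_\alpha}h_\alpha(m',c),
\qquad Q_j=h^jP_j .
\]
The integers $n_\alpha\ge0$ are chosen so far apart that no power of
$c$ occurs in two summands. Then (a) holds, and so does (b), since
$[Q(m,w,c;1,t)]=\gamma(m',c,ht)$ wherever $h\ne0$.

For fixed $m$, the vectors $\partial_\lambda\gamma(m,c,0)$ depend
continuously on $c$. So they still span $T_mM$ when the finitely many
zeros of $h(m,m,\cdot)$ are omitted. Now (c) follows from the
compactness of $M$.
\end{proof}

\section{The surface $N$ and the maps $\phi_i$}\label{surface}

In this section we construct the substitute for rational curves in
$X$. The first step is a Stein compact set that meets every fiber of a
positive line bundle and is given by a monic equation along the fibers.
It is known that double points help a real surface to have Stein
neighborhoods \cite{ne,f}. We need an example of this particular shape.

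Fix an integer $e\ge1$. Let $\pi:C\to\bp_1$ be a double covering
branched at $2e+4$ points, with involution $\iota$. The curve $C$ has
genus $e+1$, and $\cl=\pi^*\co(e)$ is isomorphic to its canonical
bundle. We also write $\cl$ for the total space. If $\sigma$ is a
section of $\cl$, so is $\sigma\circ\iota$.

\begin{prop}\label{section}
There is a smooth section $\sigma$ of $\cl$ such that the union $K$ of
the graphs of $\sigma$ and $\sigma\circ\iota$ has a basis of Stein
neighborhoods in $\cl$.
\end{prop}

\begin{proof}
The graph of $\sigma$ is totally real precisely when $\db\sigma$ has no
zero. Let $\theta$ be a smooth real function on $C$ whose range
contains $[0,2\pi]$. As $\nu$ runs over the positive area forms, the
integrals $\int e^{i\theta}\nu$ fill a dense convex subset of $\bc$,
hence all of $\bc$. So there is a nowhere vanishing $(1,1)$-form with
integral zero. It equals $\db\sigma$ for some $(1,0)$-form $\sigma$,
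which we view as a section of $\cl$. We shall modify $\sigma$, keeping
$\db\sigma\ne0$, until Proposition \ref{stein} applies.

At a ramification point choose a coordinate $\zeta$ with
$\iota(\zeta)=-\zeta$. Choose a frame of $\cl$, pulled back from
$\bp_1$, in which $\partial_{\bar\zeta}\sigma(0)=1$. Then
$\operatorname{Re}\partial_{\bar\zeta}\sigma>1/2$ on a small disc. For
any $R>0$ there is a smooth function $\chi(|\zeta|)\ge0$, supported in
this disc and equal to $R$ near $0$, with $|r\chi'(r)|\le1/2$; this is
because $\int_0dr/r$ diverges. Since
\[
\partial_{\bar\zeta}\big(\bar\zeta\chi(|\zeta|)\big)
=\chi+\tfrac12|\zeta|\chi'\ge-\tfrac14,
\]
we may add $\bar\zeta\chi(|\zeta|)$ to $\sigma$. After a further
$C^1$-small change we have
$\sigma=\sigma(0)+(R+1)\bar\zeta+\beta\zeta$ near $0$, with $\beta$
independent of $R$. Translate and rescale the fiber coordinate $\mu$.
The two graphs become the planes
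\[
\mu=\pm\big(\bar\zeta+\beta\zeta/(R+1)\big).
\]
They form a good pair for large $R$, because the pair
$\mu=\pm\bar\zeta$ is linearly equivalent to $(\br^2,i\br^2)$.

The two graphs meet over the zeros of $\sigma-\sigma\circ\iota$, and the
ramification points are now nondegenerate zeros. Choose finitely many
sections $\sigma_j$, each supported in a disc disjoint from its image
under $\iota$, with no common zero outside a small neighborhood of the
ramification points. By Sard's theorem, adding to $\sigma$ a generic
small linear combination of the $\sigma_j$ makes all zeros of
$\sigma-\sigma\circ\iota$ nondegenerate.

The zeros other than the ramification points come in pairs
$\zeta_0\ne\iota\zeta_0$. Use a coordinate and a frame pulled back from
$\bp_1$. By a $C^1$-small change near $\zeta_0$ and $\iota\zeta_0$ that
keeps the two values, make $\sigma$ real affine near both points. The
two differentials can be perturbed independently, so we can arrange
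that their graphs form a good pair. No new zeros arise, as the old ones
are nondegenerate. Now Proposition \ref{stein} applies to $K$.
\end{proof}

\begin{lem}\label{key}
Suppose $M$ has a sweeping family. Then there are a connected complex
surface $N$, points $o,z_1,\dots,z_l\in N$, compactly supported
$(2,1)$-currents $T_i$ on $N$, and smooth maps
$\phi_i:\cu\times N\to M$, $1\le i\le l$, such that:
\begin{enumerate}
\item[(a)] $\langle T_i,\db u\rangle=u(z_i)-u(o)$ for all
$u\in C^\infty(N)$;
\item[(b)] $\phi_i(m,m',z)$ is holomorphic in $(m',z)$;
\item[(c)] $\phi_1(m,m',o)=m$, $\ \phi_l(m,m',z_l)=m'$, and
$\phi_{i+1}(m,m',o)=\phi_i(m,m',z_i)$ for $i<l$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $h$, $Q_j$ and $c_1,\dots,c_l$ from Proposition \ref{form}, and put
$t_0(c)=\prod_i(c-c_i)$. Choose $e$ so that $e-l$ bounds the degrees
in $c$ of $h$ and of all $Q_j$. The sets
\[
B_m=\{c\in\bc:t_0(c)h(m,m,c)=0\}\cup\{\infty\}
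\]
have at most $e+1$ points, and $\{(m,c):c\in B_m\}$ is compact in
$M\times\bp_1$.

\smallskip\noindent\emph{The surface.}
Let $K\subset\cl$ be given by Proposition \ref{section} for this $e$,
and let $Z=\cl\cup C_\infty$ be the ruled surface obtained by adding a
section at infinity. For $z\in Z$ write $c=c(z)$ for its image in
$\bp_1$. For $z\in\cl$ write $\mu=\mu(z)$ for the corresponding vector
of $\co(e)_c$. The sections $b_1=-\sigma-\sigma\circ\iota$ and
$b_2=\sigma\cdot(\sigma\circ\iota)$ descend to continuous sections of
$\co(e)$ and $\co(2e)$, and
\[
K=\{z\in\cl:\mu^2+b_1(c)\mu+b_2(c)=0\}.
\]
Pick $o\in C_\infty$ and $z_i\in\cl\setminus K$ with $c(z_i)=c_i$.
Proposition \ref{current} provides the currents $T_i$. The set
$Z\setminus K$ is connected, since $K$ has real codimension two. Let
$N$ be a connected, relatively compact open subset of it that contains
$o$, the $z_i$ and the supports of the $T_i$. Then (a) holds.

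\smallskip\noindent\emph{The denominators.}
Fix a Hermitian metric on $\co(1)$. The roots of a monic polynomial
depend continuously on its coefficients, and
$\bar N\cap K=\emptyset$. So there is $\kappa>0$ such that
$\mu^2+a_1\mu+a_2\ne0$ whenever $z\in\bar N\cap\cl$ and
$a_j\in\co(je)_c$ satisfy $|a_j-b_j(c)|<\kappa$ for $j=1,2$.

Given $m_0\in M$, Lagrange interpolation yields holomorphic sections of
$\co(e)$ and $\co(2e)$ that agree with $b_1$ and $b_2$ on $B_{m_0}$.
For $m$ near $m_0$, they differ from $b_1$ and $b_2$ by less than
$\kappa$ on $B_m$. This condition is convex. A partition of unity on
$M$ therefore gives $a_j(m,\cdot)\in H^0(\bp_1,\co(je))$, smooth in
$m$, that satisfy it for every $m$. Put
\[
s_m(z)=\mu^2+a_1(m,c)\mu+a_2(m,c).
\]
We regard $s_m$ as a holomorphic section of the line bundle
$H=c^*\co(2e)\otimes\co(2C_\infty)$ on $Z$. It has no zero on
$C_\infty$, and so
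\begin{equation}\label{nozero}
s_m(z)\ne0\qquad\text{if }z\in\bar N,\ c(z)\in B_m .
\end{equation}

\smallskip\noindent\emph{One family of maps.}
If $t$ is a polynomial in $c$ of degree at most $l$, then $t^jQ_j$ has
degree at most $2je$. It thus defines a holomorphic section of
$H^j\otimes\bc^{n+1}$ that vanishes on $C_\infty$. Hence, for $\ve>0$
and $\tau\in\bc$,
\begin{equation}\label{sub}
Q\big(m,w,c;\,s_m(z),\,\ve t_0(c)+\tau\big)
\end{equation}
is a holomorphic section of $H^d\otimes\bc^{n+1}$ over all of $Z$.

We claim that for small $\ve$ it has no zero on $\bar N$ when $[w]=m$
and $\tau=0$. If $c\notin B_m$, then $h\ne0$ and $t_0\ne0$, and
Proposition \ref{form}(b) applies. If $c\in B_m$, we may divide by
$s_m^d$, by (\ref{nozero}), and obtain
\[
w+\sum_{j=1}^d\ve^j\,t_0^jQ_j/s_m^j .
\]
The quotients here are continuous, hence bounded, on the compact set of
$(w,z)$ with $|w|=1$, $z\in\bar N$ and $c(z)\in B_{[w]}$. This proves
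the claim.

Fix such an $\ve$. By compactness, (\ref{sub}) has no zero on $\bar N$
for $(m,m')$ near the diagonal and $\tau$ near $0$. It defines a point
$\phi(m,m',\tau,z)\in M$, smooth in all variables and holomorphic in
$(m',\tau,z)$. Since $o\in C_\infty$, $t_0(c_i)=0$ and $c_i\in B_m$,
\begin{equation}\label{ends}
\begin{split}
\phi(m,m',\tau,o)&=m',\\
\phi(m,m',\tau,z_i)&=\big[Q\big(m,w,c_i;1,\tau/s_m(z_i)\big)\big].
\end{split}
\end{equation}
In particular $\phi(m,m',0,z_i)=m'$.

\smallskip\noindent\emph{The chain.}
For small $(\tau_1,\dots,\tau_l)\in\bc^l$ define $m_0=m$ and
$m_i=\phi(m,m_{i-1},\tau_i,z_i)$. By (\ref{ends}) and Proposition
\ref{form}(c), the holomorphic map $(\tau_i)\mapsto m_l$ sends $0$ to
$m$ and is a submersion there. The orthogonal complements of the
kernels of these differentials form a smooth complex subbundle of
$M\times\bc^l$. The map $(m,(\tau_i))\mapsto(m,m_l)$ takes a
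neighborhood of the zero section of this subbundle diffeomorphically
onto a neighborhood $\cu$ of the diagonal, and it is holomorphic on
fibers. Inverting it, we express all $\tau_i$ and $m_i$ as smooth
functions of $(m,m')\in\cu$, holomorphic in $m'$, with $m_l=m'$. The
maps $\phi_i(m,m',z)=\phi(m,m_{i-1},\tau_i,z)$ satisfy (b) and (c).
\end{proof}

\section{The map $\fe:H^{0,1}(X)\to\pic^0(X)$}\label{map}

In this section $M$ is any projective manifold with a sweeping family,
and $X$ is a component of $\map(V,M)$. We apply Lemma \ref{key}
pointwise on $V$ and deduce Theorem \ref{main0}.

For a $C^\infty$ map $x\in X$ let
\[
U_x=\{y\in X:(x(v),y(v))\in\cu\text{ for all }v\in V\}.
\]
These open sets cover $X$. Define holomorphic maps
$\Phi_i:U_x\times N\to\map(V,M)$ by
$\Phi_i(y,z)(v)=\phi_i(x(v),y(v),z)$. Let $\Psi_0$ be the constant map
$U_x\to\{x\}$, and put $\Psi_i=\Phi_i(\cdot,z_i)$. By Lemma
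\ref{key}(c),
\begin{equation}\label{chain}
\Phi_i(\cdot,o)=\Psi_{i-1},\qquad \Psi_l=\mathrm{id}_{U_x}.
\end{equation}
As $N$ is connected, all $\Phi_i$ take values in $X$.

The first consequence is a Liouville property. For functions on $C^k$
mapping spaces it is contained in \cite[Theorem 1.5]{ls}.

\begin{prop}\label{liouville}
Holomorphic functions on $X$ are constant, and holomorphic $r$-forms on
$X$ vanish for $r\ge1$.
\end{prop}

\begin{proof}
Let $\alpha$ be a holomorphic $r$-form, $r\ge0$. The value of
$\Phi_i(\cdot,z)^*\alpha$ on fixed tangent vectors is holomorphic in
$z\in N$. By Lemma \ref{key}(a) it is the same at $o$ and at $z_i$.
Thus $\alpha|_{U_x}=\Psi_l^*\alpha=\Psi_0^*\alpha$.
\end{proof}

\begin{prop}\label{primitive}
Let $f$ be a smooth $\db$-closed $(0,1)$-form on $X$. Then
\begin{equation}\label{u}
u_x(y)=\sum_{i=1}^l\big\langle T_i,\Phi_i(y,\cdot)^*f\big\rangle
\end{equation}
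is a smooth function on $U_x$ with $\db u_x=f$. If $f=\db u$ on $X$,
then $u_x=u-u(x)$.
\end{prop}

\begin{proof}
The form $f_i(y)=\Phi_i(y,\cdot)^*f$ on $N$ is jointly smooth in $y$
and in the point of $N$. Since $T_i$ has compact support, $u_x$ is
smooth and may be differentiated inside the pairing. Let $\bar\eta$ be
a constant vector field of type $(0,1)$ in a chart of $U_x$, and put
$g_i=(\Phi_i^*f)(\bar\eta)$. The equation $\db\Phi_i^*f=0$ gives
$\bar\eta f_i=\db_Ng_i$. Therefore
\[
\bar\eta\langle T_i,f_i\rangle=g_i(\cdot,z_i)-g_i(\cdot,o)
=(\Psi_i^*f-\Psi_{i-1}^*f)(\bar\eta).
\]
By (\ref{chain}) the sum over $i$ is $f(\bar\eta)$. If $f=\db u$, the
$i$-th term of (\ref{u}) equals $u\circ\Psi_i-u\circ\Psi_{i-1}$, and
the last assertion follows.
\end{proof}

The same currents trivialize bundles.

\begin{prop}\label{trivial}
Every holomorphic principal $\bc$-bundle $\ca\to X$ is holomorphically
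trivial over each $U_x$.
\end{prop}

\begin{proof}
Fix $i$ and $y\in U_x$. Choose a smooth section $a$ of
$\Phi_i(y,\cdot)^*\ca$ near $\supp T_i$, a compact set that contains
$o$ and $z_i$. Define an isomorphism of fibers
$\ca_{\Psi_{i-1}(y)}\to\ca_{\Psi_i(y)}$ by
\begin{equation}\label{transport}
a(o)+t\ \longmapsto\ a(z_i)+t-\langle T_i,\db a\rangle,\qquad t\in\bc .
\end{equation}
By Lemma \ref{key}(a), it does not change when a smooth function is
added to $a$.

For $y$ near a given point, we can obtain $a$ by patching finitely many
local holomorphic sections of $\Phi_i^*\ca$ with a partition of unity
on $N$. Then $a$ and $\db_Na$ are holomorphic in $y$. So
(\ref{transport}) is a holomorphic isomorphism
$\Psi_{i-1}^*\ca\to\Psi_i^*\ca$. The composition of these isomorphisms
identifies the trivial bundle $\Psi_0^*\ca$ with $\ca|_{U_x}$.
\end{proof}

The sets $U_x$ are open in the topology of uniform convergence. This
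allows us to do without general smooth partitions of unity.

\begin{prop}\label{smooth}
Every holomorphic principal $\bc$-bundle $\ca\to X$ has a smooth global
section.
\end{prop}

\begin{proof}
It is enough to find, for each $x\in X$, a smooth function
$\theta:X\to[0,1]$, equal to $1$ near $x$, such that $\ca$ has a smooth
section near $\supp\theta$. Indeed, by the Lindel\"of property there
are then such functions $\theta_1,\theta_2,\dots$ for which the
interiors of the sets $\{\theta_j=1\}$ cover $X$. The products
$\theta_j\prod_{i<j}(1-\theta_i)$ form a locally finite partition of
unity, with which the local sections can be averaged. To find $\theta$,
embed $M$ smoothly in a Euclidean space.

Suppose first that the class is not $W^{1,1}$. It is then continuously
contained in a H\"older class $C^\alpha$, $0<\alpha<1$. Fix a
Riemannian metric on $V$ and an integer $r>\alpha^{-1}\dim V$. The
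expression
\[
F(g)=\int_V|g|^{2r}+\int_V\!\int_V
\frac{|g(v)-g(v')|^{2r}}{\operatorname{dist}(v,v')^{2\alpha r}}
\]
is a continuous real polynomial in $g\in C^\alpha$. It is the $2r$-th
power of the $W^{s,2r}$ norm, where $2rs=2\alpha r-\dim V>\dim V$. By
the Sobolev embedding theorem, $\sup|g|^{2r}\le\mathrm{const}\,F(g)$.
So for small $\ve$ the set $\{y\in X:F(y-x)<\ve\}$ lies in some
$U_{x'}$. By Proposition \ref{trivial}, a suitable cutoff function of
$F(y-x)$ serves as $\theta$.

Now let $V=S^1=\br/\bz$, with class $W^{1,1}$. The maps $\phi_i$ are
smooth in $m$ too. Hence (\ref{transport}) yields isomorphisms
$I_{x,y}:\ca_x\to\ca_y$ for all uniformly close $x,y\in X$, smooth in
$(x,y)$. For a smooth local section $a$, let $\nabla a$ at $x$ be the
differential at $y=x$ of the function $y\mapsto a(y)-I_{x,y}a(x)$. Then
$\nabla(a+u)=\nabla a+du$, so $\nabla$ is a smooth connection on $\ca$.
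By parallel transport, $\ca$ has a smooth section over any open set
whose inclusion in $X$ is smoothly homotopic to a constant.

Given $x\in X$, take a coordinate ball $O$ around $x(0)$ with a smooth
orthonormal frame. Consider the $W^{1,1}$ paths $[0,1]\to M$ that start
in $O$. Assign to each its initial point and its velocity, expressed in
the parallel transported frame. This map (Cartan's development) is a
diffeomorphism onto the convex set
$O\times L^1([0,1],\br^{2\dim M})$. For a loop $y$ with $y(0)\in O$,
let $y_s$, $0\le s\le1$, be the segment from $x$ to $y$ in this convex
set, and put
\[
G(y)=\int_0^1\big(|\partial_sy_s(0)|^2+|\partial_sy_s(1)|^2\big)\,ds .
\]
Then $G$ is smooth, $G(x)=0$, and both endpoints of every $y_s$ lie
within $G(y)^{1/2}$ of $x(0)$. Let $\Pi$ be a smooth retraction of a
tubular neighborhood onto $M$. For small $\ve$, the loops
\[
v\mapsto\Pi\big(y_s(v)+v\,(y_s(0)-y_s(1))\big),\qquad 0\le v\le1,
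\]
define a smooth contraction of $\{G<\ve\}$ to $x$ within $X$. Moreover
$\{G\le\ve/2\}$ is closed in $X$, because on it $y(0)$ stays in a
compact subset of $O$. So a cutoff function of $G$, extended by zero,
serves as $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
By Propositions \ref{retract} and \ref{cubic}, $M$ has a sweeping
family. By Proposition \ref{primitive}, a closed form $f$ has local
primitives. Their differences form a holomorphic cocycle, whose class
in $H^1(X,\co)$ depends only on $[f]\in H^{0,1}(X)$. If this class
vanishes, the local primitives can be corrected by holomorphic
functions so as to agree, and $f$ is exact. Thus the map
$H^{0,1}(X)\to H^1(X,\co)$ is injective.

Conversely, let $\ca$ represent a class in $H^1(X,\co)$. Take a smooth
global section $a$, by Proposition \ref{smooth}, and local holomorphic
sections $a_\alpha$. The functions $a-a_\alpha$ are local primitives of
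the closed form $\db a$, and their differences form a cocycle of $\ca$.
Thus the map is also surjective.

By Proposition \ref{liouville}, the map
$\exp(2\pi i\,\cdot):H^0(X,\co)\to H^0(X,\co^*)$ is onto. The
exponential sequence therefore gives an exact sequence
\[
0\to H^1(X,\bz)\to H^1(X,\co)\to\pic(X)\stackrel{c_1}{\to}H^2(X,\bz).
\]
As $X$ is paracompact, $\ker c_1=\pic^0(X)$, and (\ref{seq}) follows.
\end{proof}

\section{The Lie group structure of $\pic(X)$}\label{lie}

In this section $M$ and $X$ are as in Theorem \ref{main0}. We establish
the three assertions of Theorem \ref{main} in turn. Note that $M$ is
unirational, hence simply connected \cite{se}.

\begin{prop}\label{hausdorff}
The space $H^{0,1}(X)$ is Hausdorff.
\end{prop}

\begin{proof}
Let $f$ be closed, with primitives $u_x$ as in (\ref{u}). We claim that
$f$ is exact if and only if
\begin{equation}\label{period}
\sum_{j=1}^r\big(u_{x_j}(y_j)-u_{x_{j-1}}(y_j)\big)=0
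\end{equation}
for all finite sequences of $C^\infty$ maps $x_0,x_1,\dots,x_r=x_0$ in
$X$ and all $y_j\in U_{x_{j-1}}\cap U_{x_j}$. If $f=\db u$, then
$u_x=u-u(x)$, and (\ref{period}) holds. Conversely, (\ref{period}) with
$r=2$ shows that each difference $u_x-u_{x'}$ is constant. The general
case then shows that these constants have the form $C_x-C_{x'}$. So the
functions $u_x-C_x$ patch to a global primitive.

Each $u_x(y)$ is a continuous linear functional of $f$. Hence the exact
forms are a closed subspace of the closed forms.
\end{proof}

\begin{prop}\label{discrete}
The subgroup $H^1(X,\bz)\subset H^{0,1}(X)$ is discrete and of finite
rank.
\end{prop}

\begin{proof}
The homotopy groups of the simply connected compact manifold $M$ are
finitely generated and abelian. Build $V$ by attaching cells one at a
time. At each step, restriction of continuous maps is a fibration whose
nonempty fibers are homotopy equivalent to $M$ or to an iterated loop
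space of $M$. By the homotopy sequences $\pi_1(X)$ is polycyclic, hence
finitely generated. So $H^1(X,\bz)$ is a discrete subgroup of the
finite dimensional space $H^1(X,\bc)$.

Suppose a locally constant cocycle is the coboundary of holomorphic
functions $g_\alpha$. The $dg_\alpha$ form a holomorphic $1$-form on
$X$, which is zero by Proposition \ref{liouville}. Thus $H^1(X,\bc)$
injects into $H^1(X,\co)\simeq H^{0,1}(X)$. By Proposition
\ref{hausdorff}, its image is closed and carries the usual topology.
\end{proof}

\begin{prop}\label{infinite}
The space $H^{0,1}(X)$ is infinite dimensional.
\end{prop}

\begin{proof}
Take distinct points $v_0,v_1,\dots$ of $V$ and write $E_j=E_{v_j}$.
Let $\omega$ be the Fubini--Study curvature form of $\co_M(1)$. The
maps $E_j$ are homotopic to one another, so by Theorem \ref{main0}
\[
E_j^*\co(1)\otimes E_0^*\co(-1)=\fe[f_j],\qquad j\ge1,
\]
for some closed forms $f_j$. In a suitable global smooth frame, the
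Chern connection of this bundle has $(0,1)$ part
$\db\pm2\pi if_j$, the sign being independent of $j$. Hence its
curvature $E_j^*\omega-E_0^*\omega$ differs from
$\pm2\pi i\,\partial f_j$ by a $\db$-exact form.

Suppose that a finite sum $\sum_{j\ge1}a_jf_j$ is exact with, say,
$a_1=1$. Put $a_0=-\sum_{j\ge1}a_j$. Then
$\sum_{j\ge0}a_jE_j^*\omega=\db\alpha$ for a smooth $(1,0)$-form
$\alpha$. For $\rho\in C^\infty(V)$ define
$\alpha_\rho(\xi)=\alpha(\rho\xi)$. In the standard charts,
multiplication of tangent vectors by $\rho$ is a constant operator, so
\[
\db\alpha_\rho=\sum_ja_j\rho(v_j)E_j^*\omega .
\]
A suitable choice of $\rho$ thus gives a $(1,0)$-form $\beta$ with
$\db\beta=E_1^*\omega$.

The form $\partial\beta$ is holomorphic, and so is $\beta_\rho$
whenever $\rho(v_1)=0$. By Proposition \ref{liouville} they vanish. A
smooth section of a vector bundle on $V$ that vanishes at $v_1$ is a
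finite sum of sections $\rho\xi$ with $\rho(v_1)=0$. By density it
follows that $\beta$ annihilates $\ker dE_1$, and so does
$d\beta=E_1^*\omega$. Now $E_1:X\to M$ is a smooth fiber bundle, and
its fibers are connected because $M$ is simply connected. Therefore
$\beta=E_1^*\beta'$ for a form $\beta'$ on $M$, and $d\beta'=\omega$.
This is impossible, as $\co_M(1)$ is ample. So the classes $[f_j]$ are
linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{hausdorff}, \ref{discrete} and \ref{infinite},
the quotient $H^{0,1}(X)/H^1(X,\bz)$ is a connected, infinite
dimensional complex Lie group with Lie algebra $H^{0,1}(X)$. The map
$\fe$ transfers this structure to $\pic^0(X)$, and translations
transfer it to the other cosets in $\pic(X)$.
\end{proof}

\end{document}
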